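\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\begin{document}

\title[Lines of minima and Teichm\"uller geodesics: a short proof]
{A short proof of the comparison between lines of minima
and Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
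A filling pair of measured laminations determines a line of minima and
a Teichm\"uller geodesic. Choi, Rafi and Series showed that the two
paths have the same short curves at each time, estimated the lengths
of these curves, and found the distance between corresponding points
up to a bounded error. We give a short proof of these theorems. It
rests on a positive function on the minimizing surface which satisfies
a linear differential equation along every geodesic, and whose integral
over a closed geodesic is comparable to the flat length of that curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu^+$ and $\nu^-$ be measured laminations filling a
hyperbolizable surface $S$ of finite type, and put
$\nu^\pm_t=e^{\pm t}\nu^\pm$. For each $t$ these data single out two
points of the Teichm\"uller space $\cT(S)$. One is the surface $\cG_t$
carrying a quadratic differential $q_t$ with horizontal foliation
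$\nu_t^+$ and vertical foliation $\nu_t^-$ \cite{GM}. The other is the
hyperbolic surface $\cL_t$ on which $l(\nu_t^+)+l(\nu_t^-)$ is
smallest \cite{K92}. As $t$ varies, $\cG_t$ traces a Teichm\"uller
geodesic and $\cL_t$ a line of minima. Our purpose is to give a short
proof of the comparison between them due to Choi, Rafi and Series
\cite{CRS}, which we state as Theorems A--D.

We write $l_{\cG_t}$ and $l_{\cL_t}$ for hyperbolic lengths and
$l_{q_t}$ for flat length. The symbols $\prec$ and $\asymp$ denote
inequality and equality up to a multiplicative constant, independent
of $\nu^\pm$, $t$ and the curve.

\begin{introthm}[Section~\ref{sec:same}]\label{A}
For every curve $\alpha$,
\[
\log\Big(2+\frac1{l_{\cL_t}(\alpha)}\Big)\prec
1+\frac1{l_{\cG_t}(\alpha)}\prec 1+\frac1{l_{\cL_t}(\alpha)} .
\]
In particular, for each $\ep>0$ there is $\ep'=\ep'(\ep,S)>0$ such
that a curve shorter than $\ep'$ on either surface is shorter than
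$\ep$ on the other.
\end{introthm}

Fix a sufficiently small $\ep_0>0$, and call a curve \emph{extremely
short} if its hyperbolic length is less than $\ep_0$. Two quantities
govern the length of such a curve. The first measures twisting. If
$\alpha$ crosses both laminations, set
\[
D_t(\alpha)=e^{-2|t-t_\alpha|}\,d_\alpha(\nu^+,\nu^-),
\]
where $d_\alpha$ is the relative twist about $\alpha$ and $t_\alpha$
is the time at which $i(\nu^+_t,\alpha)=i(\nu^-_t,\alpha)$. If
$\alpha$ misses one of them, let $D_t(\alpha)$ be the modulus of the
maximal flat cylinder of $q_t$ with core $\alpha$.

The second measures the size of the neighboring subsurfaces. Cut $S$
along the extremely short curves of $\cG_t$. For a resulting piece
$Y$, let $\lambda_Y$ be the least flat length of a non-peripheral
curve in $Y$ or, if $Y$ is a pair of pants, the greatest flat length
of a boundary curve. If $\alpha$ is one of the cutting curves, with
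pieces $Y_1,Y_2$ on its two sides, set
\[
K_t(\alpha)=\max\{\lambda_{Y_1},\lambda_{Y_2}\}/l_{q_t}(\alpha).
\]
For other curves set $K_t(\alpha)=1$.

\begin{introthm}[Section~\ref{sec:lengths}]\label{B}
If $\alpha$ is extremely short on $\cG_t$, then
\[
1/l_{\cG_t}(\alpha)\asymp\max\{D_t(\alpha),\ \log(2+K_t(\alpha))\}.
\]
\end{introthm}

\begin{introthm}[Section~\ref{sec:lengths}]\label{C}
If $\alpha$ is extremely short on $\cL_t$, then
\[
1/l_{\cL_t}(\alpha)\asymp\max\{D_t(\alpha),\ \sqrt{K_t(\alpha)}\}.
\]
\end{introthm}

\begin{introthm}[Section~\ref{sec:distance}]\label{D}
The Teichm\"uller distance between the two surfaces is
\[
d_{\cT(S)}(\cG_t,\cL_t)=\max_\alpha\ \frac12\log
\frac{l_{\cG_t}(\alpha)}{l_{\cL_t}(\alpha)}+O(1),
\]
where $\alpha$ ranges over the extremely short curves of $\cG_t$ and
an empty maximum is $0$.
\end{introthm}

Most of \cite{CRS} is devoted to Theorem~\ref{C}. There, length is
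differentiated in the Fenchel--Nielsen length coordinates, which gives
an estimate in terms of an auxiliary quantity $H_t$. Identifying $H_t$
with $K_t$ then requires a second minimization argument, localized to
subsurfaces.

We replace both steps by Proposition~\ref{prop:u}. It provides a
function $u>0$ on $\cL_t$ such that $u''=u-\kappa$ along every
geodesic, where the positive measure $\kappa$ records crossings with
$\nu_t^\pm$. It follows at once that $\log u$ is $1$-Lipschitz and
that $l_{q_t}(\gamma)\asymp\int_\gamma u\,ds$ for every closed
geodesic $\gamma$. This accounts for the square root in
Theorem~\ref{C}. On a short geodesic $\alpha$ of length $\ell$ we have
$u\asymp l_{q_t}(\alpha)/\ell$, and on an adjacent piece $Y$ we have
$u\asymp\lambda_Y$. These places are about $\log(1/\ell)$ apart, so
$K_t(\alpha)\prec\ell^{-2}$. The equation along a perpendicular to
$\alpha$ shows that this is sharp unless $D_t(\alpha)\asymp1/\ell$.

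On $\cG_t$ we use two length--area estimates. They take the place of
Minsky's primitive annuli \cite{M92} and Rafi's thick-thin theorem
\cite{R07b}, neither of which is needed. Besides classical facts, we
quote Minsky's results on twists and product regions \cite{M96} and,
for Theorem~\ref{D} only, Rafi's estimate of the twist on $\cG_t$
\cite{R07a}. Both are also used in \cite{CRS}, and neither concerns
lines of minima. No result of \cite{CRS} is assumed, although we
follow that paper in using the cosine formula to control twisting and
in passing from lengths and twists to distance.

\medskip

The function $u$ is familiar in Lorentzian geometry. The cocycle from
which we build it is due to Mess \cite{Mess}. On a closed surface $u$
is the height of the convex core of a co-Minkowski manifold with
bending laminations $\nu_t^\pm$; see Bonsante--Schlenker \cite{BS} and
Barbot--Fillastre \cite{BF}. Diaf \cite{Diaf} bounds the Thurston norm
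of a bending lamination by the supremum of this height, and
Corollary~\ref{cor:u}(ii) is a pointwise bound of the same kind. What
we add is the use of $u$ to estimate the geometry of $\cL_t$.

The closest work on the minimizing surface since \cite{CRS} is that of
Sapir \cite{Sapir}, who treats filling geodesic currents on closed
surfaces by removing strips. She compares intersection numbers with
hyperbolic lengths on thick components, and detects short curves by
the ratio we call $W$. She does not obtain the estimate of
Theorem~\ref{C}. Our rescaling of the flat metric in
Section~\ref{sec:G} is modeled on \cite{M92} and \cite[\S4]{R07a}.

\medskip

Section~\ref{sec:prelim} collects background. Sections~\ref{sec:G}
and~\ref{sec:L} treat $\cG_t$ and $\cL_t$ independently of each other,
and Section~\ref{sec:compare} combines the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
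The surface $S$ is orientable and may have punctures. Measured
laminations have compact support. A \emph{curve} is a non-trivial,
non-peripheral simple closed curve, taken up to homotopy. Implied
constants depend only on $S$ until Section~\ref{sec:thick}, and on $S$
and $\ep_0$ from there on.

We fix $t$ and drop it from the notation, so that $\nu^\pm,\cL,\cG,q$
stand for $\nu_t^\pm,\cL_t,\cG_t,q_t$. For any closed geodesic
$\gamma$ put
\[
|\gamma|=i(\nu^+,\gamma)+i(\nu^-,\gamma),\qquad\text{so that}\qquad
l_q(\gamma)\le|\gamma|\le\sqrt2\,l_q(\gamma).
\]
When a curve $\alpha$ is under discussion we write
$a^\pm=i(\nu^\pm,\alpha)$. Exchanging the laminations changes neither
$\cL$ nor $\cG$, so \emph{we always assume $a^+\ge a^-$}. If $a^->0$,
then $D(\alpha)=(a^-/a^+)\,d_\alpha(\nu^+,\nu^-)$.

Let $F(\alpha)$ be the union of the closed regular $q$-geodesics
homotopic to $\alpha$. It is an open flat cylinder or is empty
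\cite{Strebel}; let $M(\alpha)\ge0$ be its modulus. Finally, put
\[
W(\alpha)=\inf\{\,l_q(\beta)/l_q(\alpha):
\beta\text{ a curve crossing }\alpha\,\}.
\]
A curve crossing $\alpha$ traverses $F(\alpha)$, so
$M(\alpha)\le W(\alpha)$.

\subsection{Collars and extremal length}
We use the collar lemma and Bers's theorem on pants decompositions of
bounded length \cite{Buser}. The collar of a simple closed geodesic of
length $\ell$ has half-width $w$ given by $\sinh w\,\sinh(\ell/2)=1$.
If $\ell\le1$, then $w\ge1$ and $e^{-w}\asymp\ell$.

The extremal length $\Ext(\alpha)$ is the supremum of
$L_\rho(\alpha)^2/\Area(\rho)$ over conformal metrics $\rho$, where
$L_\rho(\alpha)$ is the infimum of the lengths of representatives. An
annulus with core $\alpha$ has modulus at most $1/\Ext(\alpha)$.
Maskit \cite{Maskit} proved that
\begin{equation}\label{eq:maskit}
l(\alpha)/\pi\le\Ext(\alpha)\le\tfrac12\,l(\alpha)\,e^{l(\alpha)/2}.
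\end{equation}
In particular $1+1/l(\alpha)\asymp1+1/\Ext(\alpha)$.

\subsection{Twists}
Let $\alpha$ have length $\ell$ in a hyperbolic metric $\sigma$, and
let $A\subset\HH^2$ be a lift of its geodesic. The \emph{twist} $n$ of
a geodesic crossing $A$ is the signed length of its orthogonal
projection to $A$, divided by $\ell$. The angle $\theta$ from $A$ to
this geodesic satisfies
\begin{equation}\label{eq:angle}
\cos\theta=\tanh(\ell n/2).
\end{equation}
The twists of the leaves of a lamination $\nu$ differ by at most $1$,
and $\tw_\sigma(\nu,\alpha)$ denotes their infimum. If $s_\alpha$ is
the Fenchel--Nielsen twist coordinate, counted in full turns, then
\begin{equation}\label{eq:FN}
s_\alpha(\sigma)-s_\alpha(\sigma')=
\tw_\sigma(\nu,\alpha)-\tw_{\sigma'}(\nu,\alpha)+O(1).
\end{equation}
These are Lemmas 3.1 and 3.5 of \cite{M96}, which pass from curves to
measured laminations by approximation. Up to a bounded additive error,
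the relative twist $d_\alpha(\nu^+,\nu^-)$ equals
$|\tw_\sigma(\nu^+,\alpha)-\tw_\sigma(\nu^-,\alpha)|$ for any
$\sigma$. It also equals, up to such an error, the number of crossings
between a leaf of $\nu^+$ and a leaf of $\nu^-$ that traverse the
annular cover of $\alpha$.

\subsection{Product regions}
Let $\cA$ be a set of disjoint curves, extended to a pants
decomposition. Forgetting the Fenchel--Nielsen coordinates of $\cA$
gives a map $\Pi_0$ to the Teichm\"uller space of the surface
$S_\cA$ obtained by pinching $\cA$. For $\alpha\in\cA$ put
$\Pi_\alpha(\sigma)=s_\alpha(\sigma)+i/l_\sigma(\alpha)$, and let
$d_\HH$ be half the hyperbolic distance in the upper half-plane.

\begin{theorem}[Minsky \cite{M96}]\label{thm:product}
There is $\ep_1=\ep_1(S)\in(0,1)$ such that, if all curves of $\cA$
have length at most $\ep_1$ on both $\sigma$ and $\sigma'$, then
\[
d_{\cT(S)}(\sigma,\sigma')=
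\max\Big\{d_{\cT(S_\cA)}(\Pi_0\sigma,\Pi_0\sigma'),\
\max_{\alpha\in\cA}d_\HH(\Pi_\alpha\sigma,\Pi_\alpha\sigma')\Big\}+O(1).
\]
\end{theorem}

We also need the following standard fact.

\begin{lemma}\label{lem:dual}
On any hyperbolic structure on $S$, a curve $\alpha$ of length $\ell$
is crossed by curves $\delta,\delta'$ with
$l(\delta)\prec\log(2+1/\ell)$ and $\Ext(\delta')\prec1+1/\ell$.
\end{lemma}

\begin{proof}
Take a Bers decomposition. If $\alpha$ is not one of its curves, one
of them crosses $\alpha$ and serves as $\delta$. Otherwise, obtain
$\delta$ by closing up one or two radial crossings of the collar of
$\alpha$ with arcs of bounded length in the adjacent pants.

If $\ell\ge\ep_1$, take $\delta'=\delta$ and use \eqref{eq:maskit}. If
not, raise the length coordinate of $\alpha$ to $\ep_1$, and choose
$\delta'$ of bounded length on the new surface. By
Theorem~\ref{thm:product} we have moved a distance
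$d=\frac12\log(1/\ell)+O(1)$, and extremal lengths change by a factor
of at most $e^{2d}$.
\end{proof}

\section{Short curves along Teichm\"uller geodesics}\label{sec:G}

In this section we estimate $l_\cG(\alpha)$ in terms of $M(\alpha)$
and $W(\alpha)$. Throughout, $c=l_q(\alpha)$, so that
$a^+\le c\le2a^+$.

\subsection{The flat cylinder}
Call a loop \emph{straight} if it is a Euclidean segment, avoiding
zeros and punctures, whose endpoints coincide. Such a loop lies in a
leaf of a directional foliation of $q$, and a leaf that returns to a
point is closed. Hence
\begin{equation}\label{eq:straight}
\text{every straight loop homotopic to $\alpha$ lies in $F(\alpha)$.}
\end{equation}
The next lemma is the Euclidean computation of \cite[\S4]{R07a} and
\cite[\S5]{CRS}.

\begin{lemma}\label{lem:DM}
For every curve, $1+D(\alpha)\asymp1+M(\alpha)$.
\end{lemma}

\begin{proof}
If $a^-=0$, then $D=M$ by definition. Otherwise, pass to the universal
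cover and let $T$ be a deck transformation representing $\alpha$. Take
a regular horizontal leaf $\eta$ and a regular vertical leaf $\zeta$,
each separating the fixed points of $T$. Up to $O(1)$,
$d_\alpha(\nu^+,\nu^-)$ is the number of leaves $T^j\eta$ crossed by
$\zeta$.

Suppose that $\zeta$ crosses $T^{j-1}\eta$, $T^j\eta$ and
$T^{j+1}\eta$, and let $p=\zeta\cap T^j\eta$. Then $\zeta$, $T\zeta$,
$T^j\eta$, $T^{j+1}\eta$ bound a right-angled quadrilateral. By
Gauss--Bonnet it contains no zero, so it is a Euclidean rectangle. Its
diagonal from $p$ to $Tp$ projects to a straight loop. By
\eqref{eq:straight}, all crossings except the first and last therefore
lie in the $T$-invariant strip over $F(\alpha)$.

If this strip is non-empty, the leaves $T^j\eta$ are $a^+$ apart in
it, and $\zeta$ crosses it in a segment of length $Mc^2/a^-$. In all
cases, then, $d_\alpha=Mc^2/(a^+a^-)+O(1)$, and so
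$D=M(c/a^+)^2+O(1)$.
\end{proof}

\subsection{Two length--area estimates}
Given a point $x_0$, let $h$ be the flat distance to the finite set
consisting of $x_0$, the zeros and the punctures. For $R>0$ define the
conformal metric
\[
\rho_R=\frac{|q|^{1/2}}{c+h}\ \text{ on }\{h\le R\},\qquad
\rho_R=0\ \text{ elsewhere.}
\]
Every point is joined to the finite set by a straight segment of
length $h$, and the sum of the cone angles over this set is bounded in
terms of $S$. Polar coordinates therefore give
\begin{equation}\label{eq:area}
\Area(\rho_R)\prec\int_0^R\frac{r\,dr}{(c+r)^2}\le\log(1+R/c).
\end{equation}
Since $h$ is $1$-Lipschitz, for $r<R$ we also have that
\begin{equation}\label{eq:escape}
\text{a path from $\{h\le r\}$ to $\{h\ge R\}$ has $\rho_R$-length at
least }\log\frac{c+R}{c+r}.
\end{equation}

The first estimate is a form of Rafi's collar lemma
\cite[Theorem 1.3]{R05}.

\begin{lemma}\label{lem:collar}
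If a curve $\delta$ crosses $\alpha$, then
$\log\big(l_q(\delta)/l_q(\alpha)\big)\prec1+\Ext_\cG(\delta)$.
\end{lemma}

\begin{proof}
We may assume that $V=l_q(\delta)/c\ge16$. Put $R=c\sqrt V$, and
choose $x_0$ on a representative of $\alpha$ of length at most $2c$.
Every representative of $\delta$ meets this loop, and so meets
$\{h\le c\}$. If it reaches $\{h\ge R\}$, its $\rho_R$-length is at
least $\log((1+\sqrt V)/2)$. If not, its $\rho_R$-length is at least
$Vc/(c+R)\ge\sqrt V/2$. Thus $L_{\rho_R}(\delta)\succ\log V$. Since
$\Area(\rho_R)\prec\log V$, we get $\Ext_\cG(\delta)\succ\log V$.
\end{proof}

\begin{proposition}\label{prop:G}
For every curve,
$1+1/l_\cG(\alpha)\asymp M(\alpha)+\log(2+W(\alpha))$.
\end{proposition}

\begin{proof}
We have $M\le1/\Ext_\cG(\alpha)\prec1/l_\cG(\alpha)$. Applying
Lemma~\ref{lem:collar} to the curve $\delta'$ of Lemma~\ref{lem:dual}
gives $\log(2+W)\prec1+1/l_\cG(\alpha)$.

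For the converse, choose a loop $\beta$ of flat length at most
$b=(W+1)c$ representing a curve that crosses $\alpha$. Take
$x_0\in\beta$ and $R=2b+c$, and let $\rho$ be $\rho_R$ plus the metric
$|q|^{1/2}/c$ on $F(\alpha)$. By \eqref{eq:area},
$\Area(\rho)\prec M+\log(2+W)$. In view of \eqref{eq:maskit}, it
suffices to show that $L_\rho(\alpha)\ge1/2$.

Let $\alpha'$ represent $\alpha$ and have flat length $L\ge c$. It
meets $\beta$, where $h\le b$. If it reaches $\{h\ge R\}$, its
$\rho$-length is at least $\log2$ by \eqref{eq:escape}. Suppose it
does not, and let $p\in\alpha'$. If $h(p)>L$, then $\alpha'$ develops
into a Euclidean disc centered at $p$, and so is homotopic to a
straight loop based at $p$. By \eqref{eq:straight}, every point of
$\alpha'$ thus has $h\le L$ or lies in $F(\alpha)$. In either case
$\rho\ge|q|^{1/2}/(2L)$ there, so $\alpha'$ has $\rho$-length at least
$1/2$.
\end{proof}

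\subsection{The twist on $\cG$}
In crossing $F(\alpha)$, a horizontal leaf makes $M(\alpha)a^-/a^+$
turns relative to a perpendicular. Rafi shows that this is the twist
in the flat metric up to $O(1)$, and compares it with the hyperbolic
twist. After decreasing $\ep_1$ if necessary, his result reads as
follows.

\begin{theorem}[{Rafi \cite[\S4, Theorem 4.3]{R07a}}]\label{thm:rafi}
If $l_\cG(\alpha)\le\ep_1$, then
\[
|\tw_\cG(\nu^+,\alpha)|=M(\alpha)\,a^-/a^++O(1/l_\cG(\alpha)).
\]
\end{theorem}

Since $a^-\le a^+$ and $M(\alpha)\prec1/l_\cG(\alpha)$, such a curve
satisfies
\begin{equation}\label{eq:twG}
|\tw_\cG(\nu^+,\alpha)|\prec1/l_\cG(\alpha).
\end{equation}

\section{Short curves along lines of minima}\label{sec:L}

In this section we construct the function $u$ and read off from it the
lengths and twists of short curves on $\cL$.

Write $\cL=\HH^2/\Gamma$. Regard $\mu=\nu^++\nu^-$ as a
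$\Gamma$-invariant measure on the space of geodesics of $\HH^2$, and
call the geodesics in its support \emph{leaves}. The derivative of
$l(\nu^+)+l(\nu^-)$ under twisting along a curve $\gamma$ vanishes at
$\cL$. By the cosine formula \cite{K83,K85}, this says that
\begin{equation}\label{eq:cos}
\int_\gamma\cos\theta\,d\mu=0\qquad\text{for every curve }\gamma,
\end{equation}
where the integral is over the leaves crossing one period of $\gamma$
and $\theta\in(0,\pi)$ is the angle of crossing. This is the only
property of $\cL$ that we use.

\subsection{A density for flat length}
For a unit speed geodesic $x\colon\RR\to\HH^2$, let $\kappa_x$ be the
measure on $\RR$ which assigns to an interval $I$ the integral of
$\sin\theta\,d\mu$ over the leaves crossing $x(I)$.

\begin{proposition}\label{prop:u}
There is a continuous $\Gamma$-invariant function $u$ on $\HH^2$ such
that, for every unit speed geodesic $x$, we have
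$(u\circ x)''=u\circ x-\kappa_x$ as distributions, and
\begin{equation}\label{eq:green}
u(x(r))=\frac12\int_\RR e^{-|r-s|}\,d\kappa_x(s).
\end{equation}
\end{proposition}

\begin{proof}
We work in the hyperboloid model $\HH^2\subset\RR^{2,1}$. Fix a point
$o$ lying on no leaf. For a leaf $g$, let $n_g\in\RR^{2,1}$ be its
unit normal pointing away from $o$, and put
\[
\phi(p)=\int\max\{0,\langle n_g,p\rangle\}\,d\mu(g).
\]
Only leaves separating $o$ from $p$ contribute, so $\phi$ is finite
and continuous. Along a geodesic, each linear function
$f=\langle v,\cdot\rangle$ satisfies $f''=f$. Where the geodesic
crosses $g$, the function $\langle n_g,\cdot\rangle$ vanishes with
slope $\pm\sin\theta$. Hence
$(\phi\circ x)''=\phi\circ x+\kappa_x$.

Moving the base point from $o$ to $o'$ reverses $n_g$ exactly for the
leaves separating these points, and so changes $\phi$ by a linear
function. Taking $o'=\gamma o$ for $\gamma\in\Gamma$, we get
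\[
\phi-\phi\circ\gamma^{-1}=\langle z(\gamma),\cdot\rangle,\qquad
z(\gamma)=\int_{g\text{ separates }o,\ \gamma o}n_g\,d\mu(g).
\]
Thus $z$ is a cocycle, whose class in $H^1(\Gamma,\RR^{2,1})$ does not
depend on $o$. Each cusp has a horoball meeting no leaf. There $\phi$
is linear, so $z$ is a coboundary on each parabolic subgroup.

We claim that $[z]=0$, and use three standard facts. Under
$\RR^{2,1}\cong\mathfrak{so}(2,1)$, the classes vanishing on all
parabolic subgroups form the tangent space to $\cT(S)$ at $\cL$
\cite{Weil}. The derivative of $l(\gamma)$ in the direction $[z]$ is a
fixed non-zero multiple of $\langle z(\gamma),n_\gamma\rangle$, where
$n_\gamma$ is the unit normal to the oriented axis of $\gamma$
\cite{GoM}. The differentials $dl(\gamma)$ of simple closed curves
span the cotangent space \cite{Wolpert}. Now let $\gamma$ be simple,
and place $o$ on its axis, or just beside it if the axis is a leaf.
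Then $z(\gamma)$ is an integral over the leaves crossing one period of
$\gamma$, and for these $\langle n_g,n_\gamma\rangle=-\cos\theta$. So
$\langle z(\gamma),n_\gamma\rangle=0$ by \eqref{eq:cos}, which proves
the claim.

Write $z(\gamma)=v-\gamma v$. Then $u=\langle v,\cdot\rangle-\phi$ is
$\Gamma$-invariant and satisfies the differential equation. On each of
the horoballs above, $u$ is linear and invariant under a parabolic. It
is therefore given by a multiple of the fixed null vector, and decays
into the cusp. Thus $u$ is bounded. The right side of \eqref{eq:green}
is also a bounded solution of the equation, because $\kappa_x$ has
uniformly bounded mass on unit intervals. The difference is a bounded
solution of $f''=f$, hence zero.
\end{proof}

\begin{corollary}\label{cor:u}
The function $u$ is positive and has the following properties.
\begin{enumerate}
\item[(i)] $u(p')\le e^{d(p,p')}u(p)$ for all $p,p'$.
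\item[(ii)] The leaves passing within distance $1$ of $p$ have measure
$\prec u(p)$.
\item[(iii)] $|\gamma|\asymp\int_\gamma u\,ds$ for every closed
geodesic $\gamma$, simple or not.
\end{enumerate}
\end{corollary}

\begin{proof}
Formula \eqref{eq:green} on the geodesic through $p$ and $p'$ gives
(i). It also shows that $u\ge0$ and $u\not\equiv0$, so $u>0$.

For (ii), let $g$ pass within distance $1$ of $p$. Any geodesic
through $p$ making an angle at most $1/2$ with the perpendicular to
$g$ crosses $g$ within distance $2$ of $p$, with $\sin\theta\ge1/2$.
Now average \eqref{eq:green} over all directions at $p$.

For (iii), integrating the differential equation over one period gives
$\int_\gamma u\,ds=\int_\gamma\sin\theta\,d\mu\le|\gamma|$. Conversely,
let $x$ parametrize the axis. By (ii), the leaves crossing
$x([r-1,r+1])$ have measure $\prec u(x(r))$. Integrating this in $r$
over one period gives $2|\gamma|\prec\int_\gamma u\,ds$.
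\end{proof}

By (i) and (iii), if $p$ lies on a closed geodesic $\gamma$ of length
$l$, then
\begin{equation}\label{eq:point}
\min\{l,1\}\,u(p)\prec|\gamma|\prec l\,e^{l/2}\,u(p).
\end{equation}

\subsection{Length and twist on $\cL$}
Throughout this subsection, $\ell=l_\cL(\alpha)$.

\begin{proposition}\label{prop:W}
For every curve, $\log(2+W(\alpha))\asymp\log(2+1/\ell)$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:dual}, and apply \eqref{eq:point} to
$\alpha$ and $\delta$ at a point where they cross. This gives
$W\prec|\delta|/|\alpha|\prec e^{l_\cL(\delta)}(1+1/\ell)$, which is
the upper bound. For the lower bound we may assume $\ell\le1$. A curve
$\beta$ crossing $\alpha$ at $p$ then has length at least $1$, so
$|\beta|\succ u(p)\asymp|\alpha|/\ell$. Hence $W\succ1/\ell$.
\end{proof}

The next proposition is the main estimate. Suppose that $\ell\le1$.
Let $A$ be a lift of $\alpha$, let $x$ be a unit speed geodesic
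perpendicular to $A$ at $p=x(0)$, and let $w$ be the half-width of the
collar. Put
\[
U=\max\{u(x(w)),\,u(x(-w))\}.
\]

\begin{proposition}\label{prop:L}
If $\ell\le1$, then
\[
\frac1\ell\asymp1+D(\alpha)+\sqrt{U/|\alpha|}\qquad\text{and}\qquad
|\tw_\cL(\nu^+,\alpha)|\prec\frac1\ell .
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the measure of the set of leaves that cross $x$ and
either cross or equal $A$. We first show that
\begin{equation}\label{eq:balance}
|\alpha|/\ell\asymp u(p)\asymp\tau+\ell U .
\end{equation}
The first relation is \eqref{eq:point}. A geodesic meeting two
perpendicular lines passes within distance $1$ of their intersection,
so $\tau\prec u(p)$ by Corollary~\ref{cor:u}(ii). Also
$\ell U\asymp e^{-w}U\le u(p)$ by Corollary~\ref{cor:u}(i).

For the reverse inequality, consider a leaf disjoint from $A$. It is
not asymptotic to $A$, since a measured lamination has no spiraling
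leaves. It does not cross its own translate along $A$, so its
projection to $A$ has length at most $\ell$, and its distance from $A$
is at least $w$. Therefore $\kappa_x((-w,w))\le\tau$. Using
\eqref{eq:green} at $r=0$ and then at $r=\pm w$, we obtain
\[
2u(p)\le\tau+\int_{|s|\ge w}e^{-|s|}\,d\kappa_x(s)\le\tau+4e^{-w}U .
\]
This proves \eqref{eq:balance}.

Next we compute $\tau$. A leaf crossing $A$ also crosses $x$ exactly
when its projection to $A$ contains $p$. If its twist is $n$, this
holds for $|n|+O(1)$ of its translates along $A$. When $a^\pm>0$,
define $n^\pm$ by
\[
\int_\alpha\cos\theta\,d\nu^\pm=a^\pm\tanh(\ell n^\pm/2),
\]
and put $n^-=0$ if $a^-=0$. By \eqref{eq:angle}, $n^\pm$ is within $1$
of the twist of every leaf of $\nu^\pm$ crossing $A$. Hence
\begin{equation}\label{eq:tau}
\tau=a^+|n^+|+a^-|n^-|+m+O(|\alpha|),
\end{equation}
where $m$ is the weight of $\alpha$ as a closed leaf of $\nu^-$. In
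particular $a^+|n^+|\prec\tau+|\alpha|\prec|\alpha|/\ell$. Since
$a^+\asymp|\alpha|$, this is the bound on the twist.

Equation \eqref{eq:cos} for $\alpha$ reads
\[
a^+\tanh(\ell n^+/2)+a^-\tanh(\ell n^-/2)=0 .
\]
If $a^-=0$, then $n^+=0$, and $m$ is the height $a^+D$ of $F(\alpha)$.
If $a^->0$, then $m=0$, the numbers $n^\pm$ have opposite signs, and
$|n^+|\le|n^-|$. As $\tanh(y)/y$ decreases for $y>0$, we also have
$a^+|n^+|\le a^-|n^-|$, and so
\[
a^+|n^+|+a^-|n^-|\asymp a^-|n^+-n^-|=a^+D+O(|\alpha|).
\]
In both cases \eqref{eq:tau} gives
$\tau+|\alpha|\asymp(1+D)|\alpha|$. Adding $|\alpha|$ to
\eqref{eq:balance} and dividing by $|\alpha|$, we find
\[
1/\ell\asymp1+D+\ell\,U/|\alpha| .
\]
Thus $1/\ell$ dominates both $1+D$ and $\sqrt{U/|\alpha|}$, and is
comparable to one of them.
\end{proof}

\section{Comparing $\cL_t$ and $\cG_t$}\label{sec:compare}

We now prove the four theorems of the Introduction.

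\subsection{The short curves coincide}\label{sec:same}
Lemma~\ref{lem:DM} and Propositions~\ref{prop:G} and~\ref{prop:W}
give, for every curve,
\begin{equation}\label{eq:GL}
1+\frac1{l_\cG(\alpha)}\asymp
D(\alpha)+\log\Big(2+\frac1{l_\cL(\alpha)}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
By \eqref{eq:GL}, we need only check that $D\prec1+1/l_\cL(\alpha)$.
If $l_\cL(\alpha)\le1$, this is part of Proposition~\ref{prop:L}.
Otherwise $D\prec1+M\le1+W\prec1$, by Lemma~\ref{lem:DM} and
Proposition~\ref{prop:W}.
\end{proof}

\subsection{Thick components}\label{sec:thick}
Using Theorem~\ref{A}, we take $\ep_0\le\ep_1$ so small that the
extremely short curves of $\cG$ have length at most $\ep_1$ on $\cL$.
Let $\cA$ be the set of these curves. By Theorem~\ref{A} again, every
other curve has length $\succ1$ on both surfaces.

Let $Y$ be a component of $S\setminus\cA$, realized in $\cL$ with
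geodesic boundary. Remove the open collars of its boundary curves and
the cusp neighborhoods bounded by horocycles of length $1$, and call
the result $Y^\circ$. It is connected, and the injectivity radius of
$\cL$ is bounded below on it. Since $\cL$ has bounded area, $Y^\circ$
has bounded diameter. By Corollary~\ref{cor:u}(i), $u$ is comparable
on $Y^\circ$ to a constant $u_Y$.

\begin{lemma}\label{lem:thick}
For each component $Y$ we have $u_Y\asymp\lambda_Y$. Moreover,
$d_{\cT(S_\cA)}(\Pi_0\cL,\Pi_0\cG)=O(1)$, where $\Pi_0$ is defined
using a pants decomposition containing $\cA$ that has bounded length
on $\cG$.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a pair of pants. For a boundary curve
$\alpha$, in the notation of Proposition~\ref{prop:L}, we have
$|\alpha|\asymp\ell\,u(p)\prec\ell e^wu_Y\asymp u_Y$. Thus
$\lambda_Y\prec u_Y$. Conversely, a figure-eight geodesic $\gamma$ in
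$Y$ meets $Y^\circ$ and has length at least $1$, so
$u_Y\prec|\gamma|$ by \eqref{eq:point}. The laminations meet the
interior of $Y$ in simple arcs joining boundary curves. These fall
into at most six homotopy classes, so each crosses $\gamma$ a bounded
number of times. Hence $|\gamma|\prec\lambda_Y$.

Now suppose that $Y$ is not a pair of pants. The geodesic of a
non-peripheral curve $\gamma$ in $Y$ lies in $Y^\circ$, so
Corollary~\ref{cor:u}(iii) gives
\begin{equation}\label{eq:scale}
l_q(\gamma)\asymp u_Y\,l_\cL(\gamma).
\end{equation}
The least value of $l_\cL(\gamma)$ is $\asymp1$, by Bers's theorem.
Hence $\lambda_Y\asymp u_Y$.

Let $\beta_i$ be the pants curves inside $Y$, and choose dual curves
$\delta_i$ in $Y$ of bounded length on $\cG$. Together these curves
fill $Y$. So one of them crosses a curve realizing $\lambda_Y$, and
any two are joined by a chain in which consecutive curves cross. Their
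extremal lengths on $\cG$ are bounded, by \eqref{eq:maskit}. Applying
Lemma~\ref{lem:collar} a bounded number of times shows that all have
flat length $\prec\lambda_Y$. By \eqref{eq:scale}, they have bounded
length on $\cL$ too.

Thus $\beta_i$ and $\delta_i$ have length $\asymp1$ on both surfaces,
and consequently $\tw(\delta_i,\beta_i)$ is bounded on both. By
\eqref{eq:FN}, the twist coordinates of $\beta_i$ on the two surfaces
differ by $O(1)$. After the same Dehn twists are applied to both,
$\Pi_0\cL$ and $\Pi_0\cG$ lie in a fixed compact box of
Fenchel--Nielsen coordinates. Since there are finitely many
topological types of pants decomposition, their distance is bounded.
\end{proof}

\subsection{Lengths of short curves}\label{sec:lengths}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
We show that every curve satisfies
\begin{equation}\label{eq:C}
1+1/l_\cL(\alpha)\asymp D(\alpha)+\sqrt{K(\alpha)} .
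\end{equation}
If $\alpha\notin\cA$, then $K=1$, and both sides are $\asymp1$ by
\eqref{eq:GL}. If $\alpha\in\cA$, the points $x(\pm w)$ of
Proposition~\ref{prop:L} project into $Y_1^\circ$ and $Y_2^\circ$. So
Lemma~\ref{lem:thick} gives $U/|\alpha|\asymp K$. Also
$U\ge e^{-w}u(p)\asymp|\alpha|$, so $K\succ1$. Now \eqref{eq:C} is
Proposition~\ref{prop:L}. This proves Theorem~\ref{C}. Substituting
\eqref{eq:C} in \eqref{eq:GL} gives
\[
1+1/l_\cG(\alpha)\asymp D+\log(2+D+\sqrt K)\asymp D+\log(2+K),
\]
which proves Theorem~\ref{B}.
\end{proof}

\subsection{Teichm\"uller distance}\label{sec:distance}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\alpha\in\cA$. By Theorem~\ref{A},
$1/l_\cG(\alpha)\prec1/l_\cL(\alpha)$. Proposition~\ref{prop:L},
together with \eqref{eq:twG} and \eqref{eq:FN}, then gives
\[
|s_\alpha(\cL)-s_\alpha(\cG)|\prec1/l_\cL(\alpha).
\]
So $\Pi_\alpha\cL$ is within a bounded distance of
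$s_\alpha(\cG)+i/l_\cL(\alpha)$, which is on the same vertical line as
$\Pi_\alpha\cG$. Since $l_\cG(\alpha)/l_\cL(\alpha)\succ1$, it follows
that
\[
d_\HH(\Pi_\alpha\cL,\Pi_\alpha\cG)=
\frac12\log\frac{l_\cG(\alpha)}{l_\cL(\alpha)}+O(1).
\]
Theorem~\ref{thm:product} and Lemma~\ref{lem:thick} complete the
proof.
\end{proof}

\subsection{Examples}
The two kinds of behavior found in \cite{CRS} can be read off from
these estimates. On a once-punctured torus or a four-punctured sphere,
the pieces adjacent to $\alpha\in\cA$ are pairs of pants bounded only
by $\alpha$ and punctures. Then $K=1$, the two lengths of $\alpha$ are
comparable, and the distance between $\cL_t$ and $\cG_t$ is uniformly
bounded.

For their example of unbounded distance, glue two unit square tori
along a slit of length $\varepsilon$. The curve $\alpha$ around the
slit has $M=0$ and $W\asymp1/\varepsilon$. By
Propositions~\ref{prop:G} and~\ref{prop:W}, both $1/l_\cG(\alpha)$ and
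$\log(1/l_\cL(\alpha))$ are comparable to $\log(1/\varepsilon)$ for
small $\varepsilon$. By Theorem~\ref{D}, the distance tends to
infinity as $\varepsilon\to0$.

\end{document}
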